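\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\mathbf i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}

\begin{document}
\title{Rough test functions for adjacent levels of $\beta$--Jacobi corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorin and Zhang proved a Central Limit Theorem for the difference of polynomial linear statistics of two adjacent levels in the $\beta$--Jacobi corners process. For $0<\beta\le2$ we prove it for every test function in $H^1$, which is the optimal Sobolev class. For all $\beta>0$ we prove it for a class containing $H^{3/2}$, and we show that the fluctuations of the interlacing diagram have a Brownian limit in the uniform topology. The exponent $3/2$ is the best one valid for all $\beta$: for $\beta>4$ and suitable parameters the theorem fails in $C^s$ for every $s<3/2-2/\beta$.
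\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1^N<\dots<x_N^N$ be the eigenvalues of a large random Hermitian matrix. For smooth $f$, the centered sum $\sum_if(x_i^N)$ is usually asymptotically Gaussian, and the limiting variance is a squared $H^{1/2}$ seminorm of $f$. Johansson \cite{Jo} conjectured that finiteness of this variance is all that the Central Limit Theorem needs. See \cite{SW}, \cite{LS} for progress in the case of Wigner matrices.

This article asks the same question for a finer observable,
\begin{equation}\label{eq:intro}
X_N(f)=\sum_{i=1}^Nf(x_i^N)-\sum_{j=1}^{N-1}f(x_j^{N-1}),
\end{equation}
where $x^{N-1}$ is the spectrum of a corner of the matrix. The two sums almost cancel, and $X_N(f)$ fluctuates on the scale $N^{-1/2}$.

We work with the $\beta$--Jacobi corners process of Borodin and Gorin \cite{BG}, in which \eqref{eq:intro} makes sense for every $\beta>0$. For \emph{polynomial} $f$, Gorin and Zhang \cite{GZ} proved that $X_N(f)$ is asymptotically Gaussian and identified the limit with a derivative of the Gaussian Free Field. Their variance can be rewritten as a weighted integral of $(f')^2$, so the natural class of test functions is $H^1$.

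It turns out that the answer depends on $\beta$. For $\beta\le2$, and in particular for real and complex matrices, the theorem holds on all of $H^1$, with no extra condition at the spectral edges (Theorem \ref{thm:clt}). This follows from a non-asymptotic variance bound (Theorem \ref{thm:var}). For arbitrary $\beta$ it holds once $f'$ has half a derivative in the $L^1$ sense. This covers $H^{3/2}$ and the singularities $|u-v|^p$ with $p>1/2$, and it leads to a functional limit theorem for Kerov's interlacing diagram (Theorem \ref{thm:dia}). For $\beta>4$ the theorem can fail for continuously differentiable $f$, although the limiting variance is finite (Theorem \ref{thm:sharp}).

\bigskip

For the proofs, we condition on level $N$. By the Dixon--Anderson integral, level $N-1$ is then the set of roots of a rational function with independent Gamma coefficients, as in \cite{FR}. The Dirichlet form of $X_N(f)$ in these coefficients can be computed exactly, and it controls the conditional variance for all $\beta$. The difficulty lies in the conditional mean, which is a nonlinear function of level $N$. For $\beta<2$ we bound its variance by the same Dirichlet form. The point is that a particle disappears when its coefficient is set to zero, so that an inequality from the theory of high dimensional expanders \cite{Op}, \cite{KO}, \cite{ALOV} applies. For $\beta=2$ we use determinants instead. For general $\beta$ we use a loop equation in the manner of \cite{BMP}, and we decompose the test function into Poisson kernels, an idea used in \cite{SW}. The counterexamples come from the matrix model of \cite{KN}. A related effect is known for the circular ensemble at $\beta=4$, where traces of high powers have a logarithmically large variance \cite{JM}, \cite{La}.

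\bigskip

The closest results for other ensembles are those of Erd\H{o}s and Schr\"oder \cite{ES} for Wigner matrices and of Cipolloni and Erd\H{o}s \cite{CE} for sample covariance matrices. Both treat real or complex entries and $f\in H^2$, and \cite{ES} also obtains the fluctuations of the diagram at a fixed point. A remark in \cite{ES} asserts an extension to those $f\in H^1$ that satisfy an additional integrability condition at the edges. Sodin \cite{So} derived such theorems for analytic $f$ by linearizing the Markov--Krein correspondence, which also underlies Section \ref{sec:gen}. Goel and Ahn \cite{GA} treated moments for the $\beta$--Hermite ensemble.

For a single $\beta$--Jacobi ensemble, $C^1$ test functions were reached in \cite{DP} for linear statistics and in \cite{Du} for spectral measures. The preprint \cite{Zh} states a theorem for bulk $H^{1/2+\varepsilon}$ functions of a single Gaussian $\beta$--ensemble; it is not used here, see also Remark \ref{rem:one}. Estimates for one level do not detect the cancellation in \eqref{eq:intro}.

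\section{Background and setup}

\subsection{$\beta$--Jacobi corners process}

The parameters are $\theta=\beta/2>0$, $\alpha>0$ and $M\in\mathbb Z_{>0}$. For a level $N$ we write
\[
n=\min(N,M),\qquad n'=\min(N-1,M),\qquad b=|M-N|,\qquad \kappa=\alpha+N-1,
\]
and $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\begin{defn}[\cite{BG}]
The \emph{$\beta$--Jacobi corners process} is the following Markov chain $x^1,x^2,\dots$. The level $x=x^N$ consists of points $0<x_1<\dots<x_n<1$ with density proportional to
\begin{equation}\label{eq:one}
\Delta(x)^{2\theta}\prod_{i}x_i^{\theta\alpha-1}(1-x_i)^{\theta(b+1)-1}.
\end{equation}
Given $x$, the level $y=x^{N-1}$ satisfies $x_1<y_1<x_2<\cdots$. Up to a factor independent of $x$ and $y$, its conditional density is
\begin{equation}\label{eq:two}
\Delta(y)\Delta(x)^{1-2\theta}\prod_{i,j}|x_i-y_j|^{\theta-1}\prod_ix_i^{(N-1)\theta}\prod_jy_j^{-N\theta}
\times\begin{cases}1,&N\le M,\\[1mm] \displaystyle\prod_{i=1}^M\frac{(1-y_i)^{\theta b-1}}{(1-x_i)^{\theta(b+1)-1}},&N>M.\end{cases}
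\end{equation}
\end{defn}

We denote by $\rho_N$ the one-point density of $x^N$, which has total mass $n$.

\subsection{Linear statistics and diagrams}

Let $\tilde x^N$ be $x^N$ padded with ones up to length $N$, and write $\tilde x=\tilde x^N$, $\tilde y=\tilde x^{N-1}$. Set
\[
S_N(f)=\sum_{i=1}^Nf(\tilde x_i^N),\qquad X_N(f)=S_N(f)-S_{N-1}(f).
\]
Let $H^1$ be the space of absolutely continuous $f:[0,1]\to\R$ with $f'\in L^2$. By interlacing, the difference of the two height functions,
\[
\xi(u)=\#\{i:\tilde x_i\le u\}-\#\{j:\tilde y_j\le u\},
\]
takes the values $0$ and $1$. For $f\in H^1$ we have
\begin{equation}\label{eq:xi}
X_N(f)=f(1)-\int_0^1f'(u)\xi(u)\,du .
\end{equation}
The \emph{diagram} of the two levels is $w_N(v)=\sum_i|\tilde x_i-v|-\sum_j|\tilde y_j-v|$.

\subsection{Polynomial test functions}

In all limit theorems $\beta$ is fixed, $L\to\infty$ along the integers, and
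\begin{equation}\label{eq:reg}
\alpha/L\to\hat\alpha\ge0,\qquad M/L\to\hat M>0,\qquad N/L\to\hat N>0 .
\end{equation}
Let $N_1,\dots,N_r$ and $N_1',\dots,N_{r'}'$ be levels, each growing as in \eqref{eq:reg}. We assume that any two of $N_1,\dots,N_r$ either coincide for all $L$ or have different limits $\hat N_i$. Consider the vectors
\begin{equation}\label{eq:vec}
\Big(\sqrt L\,\big(X_{N_i}(f_i)-\E X_{N_i}(f_i)\big)\Big)_{i=1}^r,\qquad
\Big(S_{N'_i}(\varphi_i)-\E S_{N'_i}(\varphi_i)\Big)_{i=1}^{r'} .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.7 and Section 6]{GZ}}]\label{thm:GZ}
If all $f_i$ and $\varphi_i$ are polynomials, then the vectors \eqref{eq:vec} converge jointly, in distribution and in moments, to two independent centered Gaussian vectors. In the first one, components at different levels are independent. At a common level, the covariance for the monomials $u^k$, $u^l$ with $k,l\ge1$ is
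\begin{equation}\label{eq:GZ}
-\frac{kl}{k+l}\cdot\frac{\theta^{-1}}{2\pi\im}\oint\frac{U(v)^{k+l}}{(v+\hat N)^2}\,dv,\qquad
U(v)=\frac{v(v-\hat\alpha)}{(v+\hat N)(v-\hat\alpha-\hat M)},
\end{equation}
where the contour is a small positively oriented circle around $-\hat N$.
\end{theorem}

The value $\hat\alpha=0$ is allowed, since the proof in \cite{GZ} only needs contours separating $\hat\alpha+\hat M$ from the poles on the negative axis.

\section{Main results}

Define the edges of the spectrum and a weight supported between them by
\[
\gamma_{1,2}=\frac{\Big(\sqrt{(\hat\alpha+\hat M)(\hat\alpha+\hat N)}\mp\sqrt{\hat M\hat N}\Big)^2}{(\hat\alpha+\hat M+\hat N)^2},\qquad
\sigma_{\hat N}^2(u)=\frac{\hat\alpha+\hat M+\hat N}{2\pi\theta\hat N(\hat\alpha+\hat N)}\,u\sqrt{\big((u-\gamma_1)(\gamma_2-u)\big)_+}.
\]
For $f\in H^1$, extend $f'$ by zero outside $[0,1]$ and put
\[
\omega_f(\eta)=\sup_{|h|\le\eta}\int_\R|f'(u+h)-f'(u)|\,du .
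\]
Our class of test functions is
\[
\mathcal A_\beta=\begin{cases}H^1,&0<\beta\le2,\\ \{f\in H^1:\ \omega_f(\eta)=o(\eta^{1/2})\text{ as }\eta\to0\},&\beta>2.\end{cases}
\]

\begin{theorem}\label{thm:clt}
Let $f_1,\dots,f_r\in\mathcal A_\beta$ and $\varphi_1,\dots,\varphi_{r'}\in H^1$. In the regime \eqref{eq:reg}, the vectors \eqref{eq:vec} converge jointly in distribution to two independent centered Gaussian vectors, and their covariances converge. The covariance of the $i$th and $j$th components of the first limit is
\begin{equation}\label{eq:cov}
\mathbf 1_{\hat N_i=\hat N_j}\int_0^1f_i'(u)f_j'(u)\,\sigma_{\hat N_i}^2(u)\,du .
\end{equation}
The covariance of the second limit is the $H^1$--continuous extension of the one for polynomials.
\end{theorem}

By \eqref{eq:xi}, this says that $\sqrt L(\xi-\E\xi)$ converges to white noise of intensity $\sigma_{\hat N}^2$. For $\beta\le2$ the convergence holds against every function in $L^2[0,1]$.

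\begin{rem}
For every $\beta$, the class $\mathcal A_\beta$ contains $H^{3/2}(0,1)$, and hence the H\"older spaces $C^s$ with $s>3/2$. Indeed, by Plancherel's theorem a shift by $h$ changes a function in $H^{1/2}(\R)$ by $o(|h|^{1/2})$ in $L^2$. The two ends of $[0,1]$ contribute $o(|h|^{1/2})$ to $\omega_f$ by Cauchy--Schwarz. The class also contains every $f$ whose derivative has bounded variation, and $|u-v|^p$ for every $p>1/2$.
\end{rem}

The case $\beta\le2$ rests on an inequality that is uniform in all the parameters.

\begin{theorem}\label{thm:var}
For $0<\beta\le2$ there is $C_\beta<\infty$ such that for all $\alpha>0$, $M\ge1$, $N\ge1+4/\beta$ and $f\in H^1$,
\begin{equation}\label{eq:var}
\Var X_N(f)\le C_\beta\,\frac{\alpha+M+N}{N(\alpha+N-1)}\int_0^1u\,f'(u)^2\,du .
\end{equation}
\end{theorem}

The next theorem describes the fluctuations in the Law of Large Numbers for diagrams proved in \cite{GZ}.

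\begin{theorem}\label{thm:dia}
Let $\beta>0$, let $B$ be a standard Brownian motion, and set $q(v)=\int_0^v\sigma_{\hat N}^2(u)\,du$. In the regime \eqref{eq:reg},
\[
\sqrt L\,\big(w_N(v)-\E w_N(v)\big)\longrightarrow 2B(q(v))-B(q(1))
\]
in distribution in the space $C[0,1]$.
\end{theorem}

Finally, the exponents in Theorem \ref{thm:clt} are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is $f\in C^s[0,1]$ for which the sequence $\sqrt L\,(X_N(f)-\E X_N(f))$ is not tight:
\begin{enumerate}
\item $\beta>0$, any regime \eqref{eq:reg}, and $0<s<1$;
\item $\beta>4$, $\alpha=1$, $M=N=L$, and $1<s<\frac32-\frac2\beta$.
\end{enumerate}
\end{theorem}

Recall that $C^s\subset H^{s'}$ for $s'<s$. Thus $1$ is the optimal Sobolev exponent for each $\beta\le2$, and $3/2$ is the optimal exponent for a theorem covering all $\beta$ and all regimes \eqref{eq:reg}.

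\begin{rem}
We do not determine the threshold for an individual $\beta>2$; we conjecture that it is $\max(1,\frac32-\frac2\beta)$. The second counterexample has $\hat\alpha=0$, and we have no such example with $\hat\alpha>0$. The averages over many levels, also studied in \cite{GZ}, are not considered here.
\end{rem}

\subsection*{Organization of remaining text}
Section \ref{sec:one} contains estimates for one level. Section \ref{sec:var} bounds the conditional variance and proves Theorem \ref{thm:var}. Section \ref{sec:gen} treats the conditional mean for general $\beta$. Theorems \ref{thm:clt} and \ref{thm:dia} are proved in Section \ref{sec:clt}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Appendix \ref{sec:app} proves the resampling inequality used in Section \ref{sec:var}.

\section{Estimates for a single level}\label{sec:one}

In this section we record the loop equation for \eqref{eq:one} and use it to bound $\rho_N$ pointwise.

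\subsection{Integration by parts}

For smooth $\phi:[0,1]\to\mathbb C$ put $v(u)=u(1-u)\phi(u)$ and
\[
D_\phi=(1-\theta)\sum_{i=1}^nx_i(1-x_i)\phi'(x_i)+\theta\sum_{i=1}^n\big((\alpha-1)(1-x_i)-bx_i\big)\phi(x_i)+\theta\sum_{i,j=1}^n\frac{v(x_i)-v(x_j)}{x_i-x_j},
\]
where the diagonal terms of the last sum are $v'(x_i)$. If $p$ is the density \eqref{eq:one}, then $pD_\phi=\sum_i\partial_i(v(x_i)p)$. The function $v(x_i)p$ vanishes when $x_i$ reaches $0$, $1$ or another particle. Hence for every smooth $\Psi$ on $[0,1]^n$,
\begin{equation}\label{eq:ibp}
\E[\Psi D_\phi]=-\E\sum_{i=1}^nv(x_i)\,\partial_i\Psi .
\end{equation}
Let $\Sigma=\sum_{i\le n}x_i$ and $\Lambda=\theta(\alpha+M+N-1)$. For $\phi=1$, the sum $D_\phi$ is a constant minus $\Lambda\Sigma$, and it has mean zero. Therefore
\begin{equation}\label{eq:ibp1}
\Lambda\Cov(\Psi,\Sigma)=\E\sum_{i=1}^nx_i(1-x_i)\,\partial_i\Psi .
\end{equation}

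\subsection{Density of particles}

\begin{prop}\label{prop:dens}
For all values of the parameters, almost every $u\in(0,1)$, and $f\in H^1$,
\[
u(1-u)\rho_N(u)\le\tfrac12e^{\theta/2}(\alpha+M+N),\qquad \Var S_N(f)\le\beta^{-1}e^{\theta/2}\|f'\|_{L^2}^2 .
\]
\end{prop}

\begin{proof}
Let $\mathcal N_u=\#\{i\le n:x_i>u\}$. We claim that
\begin{equation}\label{eq:claim}
\Cov(\mathcal N_u,\Sigma)\le\beta^{-1}e^{\theta/2}.
\end{equation}
By the ensemble with weight $\mathsf w$ on $[0,1]$ we mean the density proportional to $\prod_{i<j}(x_j-x_i)_+^\beta\prod_i\mathsf w(x_i)$. It is log-supermodular, so increasing functions of $x$ are nonnegatively correlated, by the FKG inequality \cite{KR}. In particular, multiplying $\mathsf w$ by a nondecreasing function makes $x$ stochastically larger, and multiplying it by a nonincreasing function makes $x$ stochastically smaller.

Let $x$ be the $n$--particle ensemble with weight $\mathsf w(u)$. Let $x'$ and $x''$ have weight $\mathsf w(u)e^{\beta u}$, with $n$ and $n-1$ particles respectively. Given $x_n'$, the other particles of $x'$ have the weight of $x''$ times $(x_n'-u)_+^\beta$. So they are stochastically smaller than $x''$. Given $x_1$, the other particles of $x$ have the weight of $x''$ times $e^{-\beta u}(u-x_1)_+^\beta$, which is nondecreasing on $[0,1]$. So they are stochastically larger than $x''$. Thus, for any weight, the factor $e^{\beta u}$ increases $\E\mathcal N_u$ by at most $1$.

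Apply this twice, starting from the weight in \eqref{eq:one} times $e^{-\beta u}$. With $Z=\beta(\Sigma-\E\Sigma)$ we obtain
\begin{equation}\label{eq:tilt}
\Cov\Big(\mathcal N_u,\ \frac{e^Z}{\E e^Z}-\frac{e^{-Z}}{\E e^{-Z}}\Big)\le2 .
\end{equation}
Taking $\Psi=e^{s\Sigma}$ in \eqref{eq:ibp1} gives $\big|\frac d{ds}\log\E e^{s(\Sigma-\E\Sigma)}\big|\le\frac{|s|n}{4\Lambda}\le\frac{|s|}{4\theta}$, and so $\E e^{\pm Z}\le e^{\theta/2}$. Hence the second argument in \eqref{eq:tilt} is $2e^{-\theta/2}Z$ plus a nondecreasing function of $Z$. Another application of FKG gives \eqref{eq:claim}.

Up to a constant, $S_N(f)=\int_0^1f'(u)\mathcal N_u\,du$. Taking $\Psi=S_N(f)$ with smooth $f$ in \eqref{eq:ibp1} shows that $u(1-u)\rho_N(u)=\Lambda\Cov(\mathcal N_u,\Sigma)$. This gives the first bound. The kernel $\Cov(\mathcal N_u,\mathcal N_v)$ is nonnegative by FKG, and its integral in $v$ is $\Cov(\mathcal N_u,\Sigma)$. The Schur test gives the second bound.
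\end{proof}

\section{Variance for adjacent levels}\label{sec:var}

Write $X=X_N(f)$ and decompose
\begin{equation}\label{eq:split}
\Var X=\E\Var(X\mid x)+\Var\E[X\mid x].
\end{equation}
Section \ref{ssec:gamma} bounds the first term for all $\beta$. Sections \ref{ssec:less} and \ref{ssec:eq} bound the second for $\beta\le2$. Throughout this section $(N-1)\theta\ge2$. By \eqref{eq:xi}, all terms in \eqref{eq:split} are continuous in $f\in H^1$. It therefore suffices to prove the bounds for polynomials.

\subsection{Gamma weights and the conditional variance}\label{ssec:gamma}

We use the Dixon--Anderson theorem \cite{Di}, \cite{An} in the following form. Let $a_i$ be distinct real points, and let $(p_i)$ have the Dirichlet distribution with parameters $(s_i)$. Then the roots $\lambda$ of $\sum_ip_i/(z-a_i)$ have density proportional to $\Delta(\lambda)\prod_{i,j}|\lambda_j-a_i|^{s_i-1}$ on the set of sequences interlacing with $(a_i)$. The roots determine $(p_i)$ uniquely.

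\begin{lemma}\label{lem:rep}
Let $g_1,\dots,g_N$ be i.i.d.\ $\mathrm{Gamma}(\theta)$ variables, independent of $x$, and let $G=\sum_ig_i$. Define $\tilde y$ by
\begin{equation}\label{eq:T}
T(z):=\frac1G\sum_{i=1}^N\frac{g_i\tilde x_i}{\tilde x_i-z}=\frac{\prod_{j=1}^{N-1}(1-z/\tilde y_j)}{\prod_{i=1}^N(1-z/\tilde x_i)} .
\end{equation}
Then $(\tilde x,\tilde y)$ has the law of $(\tilde x^N,\tilde x^{N-1})$ and is independent of $G$. Moreover, given $y$, the numbers
\[
h_j=\frac1{y_j(1-y_j)T'(y_j)},\qquad 1\le j\le n',
\]
are distributed as $g_j'/g_0'$, where $g_0'\sim\mathrm{Gamma}(\theta\kappa)$ and $g_j'\sim\mathrm{Gamma}(\theta)$ are independent.
\end{lemma}

\begin{proof}
The vector $(g_i/G)$ is Dirichlet and is independent of $G$. The numbers $1/y_j$ are the roots of $\sum_ig_i/(z-1/\tilde x_i)$. Apply the Dixon--Anderson theorem to the points $1/x_i$ with parameters $\theta$, adding the point $1$ with parameter $\theta b$ if $N>M$. After the substitution $\lambda=1/y$, the density depends on $y$ exactly as \eqref{eq:two} does.

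By \eqref{eq:one} and \eqref{eq:two}, the density of $x$ given $y$ is proportional to $\Delta(x)\prod_{i,j}|x_i-y_j|^{\theta-1}\prod_ix_i^{\theta\kappa-1}$, with the extra factor $\prod_i(1-x_i)^{\theta(b+1)-1}$ if $N\le M$. This is the Dixon--Anderson density for the points $0,y_1,\dots,y_{n'}$, together with $1$ if $N\le M$. These points are the poles of $1/(z(1-z)T(z))$, a function that vanishes at infinity and has roots $x$. So its residues are proportional to a Dirichlet vector. The residue at $0$ is $1$, and the residue at $y_j$ is $h_j$.
\end{proof}

From now on we view $X$ as a function of $x$ and $g$, and we set $\mathcal E(f)=\sum_{i=1}^Ng_i(\partial X/\partial g_i)^2$.

\begin{prop}\label{prop:cond}
Let $\beta>0$, and let $f$ be continuous and piecewise $C^1$. Almost surely,
\begin{equation}\label{eq:E}
\mathcal E(f)=\frac1G\sum_{j=1}^{n'}h_j\,y_j^2(1-y_j)f'(y_j)^2 .
\end{equation}
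Moreover,
\begin{equation}\label{eq:cond}
\E\Var(X\mid x)\le\E\,\mathcal E(f)\le C_\beta\frac{\alpha+M+N}{N\kappa}\int_0^1uf'(u)^2\,du .
\end{equation}
\end{prop}

\begin{proof}
Differentiating the equation $T(y_j)=0$ gives $\frac{\partial y_j}{\partial g_i}=-\frac{\tilde x_i}{(\tilde x_i-y_j)\,G\,T'(y_j)}$. We also have
\[
\sum_{i=1}^N\frac{g_i\tilde x_i^2}{(\tilde x_i-z)(\tilde x_i-z')}=G\,\frac{zT(z)-z'T(z')}{z-z'} .
\]
At $(z,z')=(y_j,y_k)$ this equals $0$ if $j\ne k$, and $Gy_jT'(y_j)$ if $j=k$. Hence
\[
\sum_ig_i\frac{\partial y_j}{\partial g_i}\frac{\partial y_k}{\partial g_i}=\mathbf 1_{j=k}\,\frac{y_j}{GT'(y_j)},
\]
which proves \eqref{eq:E}. The Laguerre operator has spectral gap $1$, so independent Gamma variables satisfy
\begin{equation}\label{eq:poin}
\Var F(g)\le\E\sum_ig_i(\partial_iF)^2
\end{equation}
for bounded locally Lipschitz $F$. This is the first inequality in \eqref{eq:cond}. By \eqref{eq:E} and Lemma \ref{lem:rep},
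\[
\E\,\mathcal E(f)=\frac1{\theta N-1}\cdot\frac\theta{\theta\kappa-1}\int_0^1u^2(1-u)f'(u)^2\rho_{N-1}(u)\,du .
\]
Now Proposition \ref{prop:dens} gives the second inequality.
\end{proof}

\subsection{Removing a particle: proof of Theorem \ref{thm:var} for $\beta<2$}\label{ssec:less}

Let $f$ be a polynomial, and list $x_1,\dots,x_n$ in uniformly random order. The function $F(x)=\E[X\mid x]$ is symmetric. By \eqref{eq:T}, $X$ is smooth in $g$ up to $g_n=0$. At $g_n=0$, one of the $\tilde y_j$ equals $x_n$ and the others do not depend on $x_n$. Hence
\[
F_*=\E\big[\,X|_{g_n=0}\ \big|\ x\big]
\]
depends only on $x_1,\dots,x_{n-1}$. Theorem \ref{thm:app} gives $\Var F\le n\,\E(F-F_*)^2$.

Fix all variables other than $g_n$, and write $X(s)$ for the value of $X$ at $g_n=s$. By Cauchy--Schwarz,
\[
\big(\E X(g_n)-X(0)\big)^2=\Big(\int_0^\infty\mathbb P(g_n>s)X'(s)\,ds\Big)^2\le c_\theta\,\E\big[g_nX'(g_n)^2\big],
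\]
where $c_\theta=\Gamma(\theta)\int_0^\infty\mathbb P(g_n>s)^2s^{-\theta}e^s\,ds$. This constant is finite because $\theta<1$. Jensen's inequality and exchangeability now give
\[
\Var\E[X\mid x]\le c_\theta\,n\,\E\big[g_n(\partial X/\partial g_n)^2\big]\le c_\theta\,\E\,\mathcal E(f).
\]
Together with \eqref{eq:split} and \eqref{eq:cond}, this proves \eqref{eq:var}. \qed

\subsection{Determinants: proof of Theorem \ref{thm:var} for $\beta=2$}\label{ssec:eq}

Here $c_\theta=\infty$, and we argue differently. Let $\mathcal P_k$ be the space of polynomials of degree less than $k$, and let $\nu(du)=u^{\alpha+2N-3}(1-u)^{M-N}du$ on $(0,1)$. Consider the spaces
\[
V=u^{1-N}(1-u)^{N-n}\mathcal P_n\subset L^2(\nu),\qquad
W=u^{-N}(1-u)^{N-1-n'}\mathcal P_{n'}\subset L^2\big(u^2(1-u)\nu\big),
\]
with bases $(e_k)$ and $(\phi_l)$. By \eqref{eq:one}, $x$ and $y$ have densities proportional to $\det[e_k(x_i)]^2$ and $\det[\phi_l(y_j)]^2$ with respect to the corresponding product measures. By \eqref{eq:two}, the Lebesgue density of $y$ given $x$ is a constant times $\det[\phi_l(y_j)]/\det[e_k(x_i)]$.

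For a linear map $K:V\to L^2(\nu)$ define
\[
\tau_K(x)=\frac d{ds}\Big|_{s=0}\frac{\det[(e_k+sKe_k)(x_i)]}{\det[e_k(x_i)]} .
\]
This does not depend on the basis. If $K$ is multiplication by $f$, then $\tau_K(x)=\sum_if(x_i)$. The derivative of the numerator is the sum over $k$ of the determinants with $e_k$ replaced by $Ke_k$. The components of $Ke_k$ in $V$ contribute a constant to $\tau_K$. If $(e_k)$ is orthonormal, the remaining components give determinants that are orthogonal to each other and to $\det[e_k(x_i)]$, by Andr\'eief's identity. So for an orthonormal basis
\begin{equation}\label{eq:slater}
\Var\tau_K(x)=\sum_k\dist(Ke_k,V)^2 .
\end{equation}
For maps defined on $W$ we define $\tau_K(y)$ in the same way, and the same formula holds.

Let $\mathcal D=u^{-N}(1-u)^{N-1-n'}\R[u]$, and put $I\psi(u)=-\int_u^1\psi$. Then $I$ maps $\mathcal D$ into $L^2(\nu)$. The functions $I\phi_l$, together with the constant $1$ if $N\le M$, form a basis of $V$. In particular, the derivative $\partial$ maps $V$ onto $W$. For $\psi_l\in\mathcal D$, the integral of $\det[\psi_l(y_j)]$ over all $y$ interlacing with $x$ is $\pm\det[I\psi_l(x_i)]$, with a row of ones adjoined if $N\le M$. Take $\psi_l=\phi_l+sK\phi_l$ and differentiate in $s$. This gives
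\begin{equation}\label{eq:inter}
\E[\tau_K(y)\mid x]=\tau_{IK\partial}(x)\qquad\text{for every linear }K:W\to\mathcal D .
\end{equation}

We apply \eqref{eq:inter} twice. First, fix $\psi\in\mathcal D$ and consider the functionals $\ell_V(e)=\lim_{u\to0}u^{N-1}e(u)$ on $V$ and $\ell_W(\phi)=\lim_{u\to0}u^N\phi(u)$ on $W$. For $K\phi=\ell_W(\phi)\psi$ we have $IK\partial e=-(N-1)\ell_V(e)I\psi$. Conditional expectation does not increase variance, so \eqref{eq:slater} yields
\[
(N-1)^2\|\ell_V\|^2\dist(I\psi,V)^2\le\|\ell_W\|^2\int_0^1\psi^2\,u^2(1-u)\,d\nu .
\]
Here $\|\ell_V\|^2=\sum_{k<n}p_k(0)^2$, where $p_k$ are the orthonormal polynomials for the weight $u^{\alpha-1}(1-u)^b$. By \cite[Section 4.5]{Sz}, this sum equals
\[
\frac{\Gamma(N+\alpha)\Gamma(M+\alpha)}{\Gamma(\alpha)\Gamma(\alpha+1)\Gamma(N)\Gamma(M)} .
\]
The same formula with $N-1$ in place of $N$ gives $\|\ell_W\|^2$. Thus $\|\ell_V\|^2/\|\ell_W\|^2=\kappa/(N-1)$, and
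\begin{equation}\label{eq:jack}
\dist(I\psi,V)^2\le\frac1{(N-1)\kappa}\int_0^1\psi^2\,u^2(1-u)\,d\nu .
\end{equation}

Second, let $f$ be a polynomial. We may assume $f(1)=0$, so that the padding contributes nothing. Applying \eqref{eq:inter} to multiplication by $f$ gives $\E[X\mid x]=\tau_K(x)$, where $Ke=fe-I(fe')=I(f'e)$. Since $f'e\in\mathcal D$, formulas \eqref{eq:slater} and \eqref{eq:jack} give
\[
\Var\E[X\mid x]\le\frac1{(N-1)\kappa}\int_0^1u^2(1-u)f'(u)^2\rho_N(u)\,du .
\]
Here we used $\sum_ke_k^2\,d\nu=\rho_N\,du$ for an orthonormal basis. Proposition \ref{prop:dens}, \eqref{eq:split} and \eqref{eq:cond} finish the proof. \qed

\section{The conditional mean for general $\beta$}\label{sec:gen}

In this section $\|\cdot\|_2$ is the $L^2$ norm of a random variable. Constants depend only on $\theta$ and on an upper bound for $(\alpha+M)/N$. The goal is the following estimate.

\begin{prop}\label{prop:drift}
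For all $\beta>0$, $N\ge2$ and $f\in H^1$,
\[
\big\|\E[X\mid x]-\E X\big\|_2\le C\int_0^1\min\Big(1,\frac1{N\eta}\Big)\frac{\omega_f(\eta)}\eta\,d\eta .
\]
\end{prop}

\subsection{A local law for the argument}

Let $z=u+\im\eta$ with $\eta>0$ and $|z|\le3$. Define
\[
t=\E[T(z)\mid x]=\frac1N\sum_{i=1}^N\frac{\tilde x_i}{\tilde x_i-z},\qquad
J=\Imag\big((1-z)t\big)=\frac\eta N\sum_{i=1}^n\frac{x_i(1-x_i)}{|x_i-z|^2}.
\]
Put $a_0=\arg\frac1{1-z}\in(0,\pi)$. Every term $\tilde x_i/(\tilde x_i-z)$ has argument in $[a_0,\pi)$, and hence so do $T=T(z)$ and $t$.

\begin{lemma}\label{lem:local}
With $\varepsilon=1/(N\eta)$, we have
\[
\big\|\E[\arg T\mid x]-\E\arg T\big\|_2\le C\varepsilon,\qquad\|J\|_2\le C(1+\varepsilon).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $t$ is close to a root of a quadratic.} Take $\phi(\cdot)=1/(\cdot-z)$ in \eqref{eq:ibp}, and let $R=\sum_{i\le n}(x_i-z)^{-1}$. Then
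\[
D_\phi=\theta\Big[-z(1-z)R^2+\big((\alpha-1)(1-z)-bz\big)R-n(\alpha-1+b+n)\Big]+(\theta-1)\sum_{i}\frac{x_i(1-x_i)}{(x_i-z)^2}.
\]
Substitute $Nt=N+zR+(N-n)z/(1-z)$. In both cases $N\le M$ and $N>M$, the bracket multiplied by $z$ equals $NQ(t)$, where
\[
Q(t)=-N(1-z)t^2+\big(\kappa+N-(\kappa+M)z\big)t-\kappa=-N(1-z)(t-t_+)(t-t_-).
\]
The roots $t_\pm$ are deterministic. Their reciprocals solve a monic quadratic equation with bounded coefficients, so $|t_\pm|\ge c>0$.

Let $A_\pm=t-t_\pm$, and let $d$ and $D$ be the smaller and the larger of $|A_+|$, $|A_-|$. The number $(1-z)(t_++t_-)$ has negative imaginary part, so one of $(1-z)t_\pm$ does too. It follows that
\begin{equation}\label{eq:JD}
0\le J<|1-z|D .
\end{equation}
We use \eqref{eq:ibp} with $\Psi=\overline{A_+A_-}/(|A_+|^2+|A_-|^2)$, which is smooth by \eqref{eq:JD}. It satisfies
\[
A_+A_-\Psi\ge\frac{d^2}2,\qquad|\Psi|\le\frac dD,\qquad|\partial_i\Psi|\le\frac CD|\partial_it|\le\frac C{DN|x_i-z|^2}.
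\]
Multiply \eqref{eq:ibp} by $z/(\theta N^2(1-z))$. Using $|x_i-z|\ge\eta$ and then \eqref{eq:JD}, we get
\[
\E d^2\le C\varepsilon\,\E\frac{Jd}{|1-z|D}+C\varepsilon^2\,\E\frac J{|1-z|D}\le C\varepsilon\,\E d+C\varepsilon^2 .
\]
Hence $\|d\|_2\le C\varepsilon$. The numbers $(1-z)t_\pm=\kappa/(Nt_\mp)$ are bounded, so $J\le|(1-z)t|\le C(1+d)$. This proves the bound on $J$.

\emph{Step 2: it does not matter which root is closer.} The product $t_+t_-$ has argument $a_0$. So the directions of $t_+$ and $t_-$ are mirror images in the line $e^{\im a_0/2}\R$. Label the roots so that $t_+$ has an argument $a\in[a_0/2,\pi+a_0/2]$. Then $t$ and $t_+$ lie on the same side of this line. Consequently $|\arg t-a|$, the angle between $t$ and $t_+$, is at most the angle between $t$ and $t_-$. The angle between $t$ and $t_\pm$ is at most $\pi|A_\pm|/|t_\pm|$. We conclude that $|\arg t-a|\le Cd$.

\emph{Step 3: from $t$ to $T$.} The covariance of the Dirichlet distribution gives
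\[
\E\big[|T-t|^2\mid x\big]\le\frac1{\theta N^2}\sum_{i=1}^N\frac{\tilde x_i^2}{|\tilde x_i-z|^2}\le\frac{\varepsilon\Imag t}\theta .
\]
Any two points $T,t$ of the upper half-plane satisfy
\[
\Big|\arg T-\arg t-\Imag\frac{T-t}t\Big|\le C\frac{|T-t|^2}{|t|^2}.
\]
This is Taylor's formula if $|T-t|\le|t|/2$, and it follows from boundedness of the arguments otherwise. Therefore $|\E[\arg T\mid x]-\arg t|\le\min(\pi,C\varepsilon/|t|)$. Since either $|t|\ge c/2$ or $d\ge c/2$, this is at most $C(\varepsilon+d)$. Combining the three steps gives $\|\E[\arg T\mid x]-a\|_2\le C\varepsilon$ with a deterministic $a$, which suffices.
\end{proof}

\subsection{Poisson integrals: proof of Proposition \ref{prop:drift}}

Let $\zeta(u)=\E[\xi(u)\mid x]-\E\xi(u)$ on $[0,1]$, extended by zero, and let $\zeta(u,\eta)$ be its Poisson integral. Taking arguments in \eqref{eq:T} and using \eqref{eq:xi} gives
\[
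\arg T(z)=a_0+\int_0^1\frac{\eta\,\xi(v)}{|v-z|^2}\,dv ;
\]
there is no multiple of $2\pi$ because both sides lie in $(0,\pi)$. Since $|\zeta|\le1$, Lemma \ref{lem:local} yields
\begin{equation}\label{eq:zeta}
\|\zeta(u,\eta)\|_2\le C\min\big(1,(N\eta)^{-1}\big),\qquad -1\le u\le2,\quad0<\eta\le1 .
\end{equation}

Fix $\chi\in C_c^\infty(-1,1)$ with integral $1$. Fix also a smooth $\vartheta$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The function
\[
\Phi(u,\eta)=\vartheta(\eta)\int_0^1f'(v)\,\chi\Big(\frac{u-v}\eta\Big)dv
\]
is supported in the region of \eqref{eq:zeta}. As $\eta\to0$, both $\Phi/\eta$ and $\partial_\eta\Phi$ tend to $f'$ in $L^2(du)$. In the same sense $\zeta(\cdot,\eta)\to\zeta$ and $\eta\,\partial_\eta\zeta(\cdot,\eta)\to0$. Hence Green's formula gives
\begin{equation}\label{eq:green}
\E[X\mid x]-\E X=-\int_0^1f'(u)\zeta(u)\,du=\lim_{\delta\to0}\int_\delta^1\!\!\int_\R\zeta(u,\eta)\,\nabla^2\Phi(u,\eta)\,du\,d\eta .
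\end{equation}
The Laplacian of $\chi(u/\eta)$ is $\eta^{-2}\chi_1(u/\eta)$, where $\chi_1(s)=((1+s^2)\chi'(s))'$ has integral zero. Thus
\[
\int_\R|\nabla^2\Phi(u,\eta)|\,du\le C\,\frac{\omega_f(\eta)}\eta
\]
for $\eta\le1/2$. The same bound holds for $1/2\le\eta\le1$, because $\|f'\|_{L^1}=\frac12\omega_f(1)\le\omega_f(1/2)$. Minkowski's inequality in \eqref{eq:green}, together with \eqref{eq:zeta}, finishes the proof. \qed

\section{Central Limit Theorems}\label{sec:clt}

We now combine the variance bounds with Theorem \ref{thm:GZ}. Constants may depend on $\beta$ and on the regime \eqref{eq:reg}.

\subsection{Approximation by polynomials: proof of Theorem \ref{thm:clt}}

We first check that \eqref{eq:GZ} agrees with \eqref{eq:cov}. Integrate by parts in \eqref{eq:GZ} and substitute $z=U(v)$. The small circle becomes a large negatively oriented loop, so \eqref{eq:GZ} equals
\[
\frac{kl}\theta\cdot\frac1{2\pi\im}\oint\frac{z^{k+l-1}}{v(z)+\hat N}\,dz
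\]
over a large positively oriented circle. Solving the quadratic equation $U(v)=z$ gives
\[
\frac1{v(z)+\hat N}=\frac{\hat\alpha+2\hat N-(\hat\alpha+\hat M+\hat N)\big(z+\sqrt{(z-\gamma_1)(z-\gamma_2)}\big)}{2\hat N(\hat\alpha+\hat N)},
\]
where the square root behaves like $z$ at infinity. Shrinking the contour onto $[\gamma_1,\gamma_2]$ gives $\int kl\,u^{k+l-2}\sigma_{\hat N}^2(u)\,du$, as required.

Next, we claim that there is a constant $C$ such that
\begin{equation}\label{eq:limsup}
\limsup_{L\to\infty}L\Var X_N(f)\le C\|f'\|_{L^2}^2\qquad\text{for all }f\in\mathcal A_\beta .
\end{equation}
For $\beta\le2$ this follows from Theorem \ref{thm:var}. For $\beta>2$, the first term of \eqref{eq:split} obeys this bound by \eqref{eq:cond}, extended to $H^1$ by continuity. For the second term, split the integral in Proposition \ref{prop:drift} at $\eta=1/N$. Since $\omega_f(\eta)=o(\eta^{1/2})$, both parts are $o(N^{-1/2})$. So the second term is $o(1/L)$, and \eqref{eq:limsup} follows.

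The space $\mathcal A_\beta$ is linear and contains the polynomials. Approximate each $f_i$ and $\varphi_i$ by a polynomial, within $\delta$ in $H^1$. By \eqref{eq:limsup} and Proposition \ref{prop:dens}, this changes the vectors \eqref{eq:vec} by at most $C\delta+o(1)$ in $L^2(\mathbb P)$. The same bounds show that the limiting covariances in Theorem \ref{thm:GZ} are continuous in $H^1$. Letting $L\to\infty$ and then $\delta\to0$, we obtain the convergence of the joint characteristic functions and of the covariances. \qed

\subsection{Tightness of diagrams: proof of Theorem \ref{thm:dia}}

Let $Y(v)=\sqrt L\int_0^v(\xi-\E\xi)\,du$. By \eqref{eq:xi}, the process in the theorem is $2Y(v)-Y(1)$. A function with $f'=\mathbf 1_{[0,v]}$ has $\omega_f(\eta)\le2\eta$. So by Theorem \ref{thm:clt}, the finite dimensional distributions of $Y$ converge to those of $B\circ q$. It remains to prove tightness.

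Take the grid of mesh $1/\lceil L^{2/3}\rceil$ in $[0,1]$. Since $Y$ is $\sqrt L$--Lipschitz, it differs from its linear interpolation on the grid by $O(L^{-1/6})$. Write $Y=Y_1+Y_2$ with $Y_2=\E[Y\mid x]$. Proposition \ref{prop:drift} gives $\E Y_2(v)^2\le CL^{-1}\log^2L$, uniformly in $v$. Summing over the grid shows that the maximum of $|Y_2|$ on the grid tends to $0$ in probability.

Now let $v<v+\eta$ be grid points, let $f'=\mathbf 1_{[v,v+\eta]}$, and put $Z=X-\E[X\mid x]$. Apply \eqref{eq:poin} to $Z$ and to $Z^2$, conditionally on $x$. This gives
\[
\E Z^4\le\E\,\mathcal E(f)^2+4\,\E\big[Z^2\mathcal E(f)\big],\qquad\text{and hence}\qquad\E Z^4\le C\,\E\,\mathcal E(f)^2 .
\]
By Lemma \ref{lem:rep}, $\E G^{-2}$ and $\E[h_jh_k\mid y]$ are $O(L^{-2})$. Moreover,
\[
\sum_{y_j\in[v,v+\eta]}y_j(1-y_j)\le2N\eta J,
\]
where $J$ is taken for level $N-1$ at the point $v+\im\eta$. Lemma \ref{lem:local} gives $\E J^2\le C$. Therefore, by \eqref{eq:E},
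\[
\E\big(Y_1(v+\eta)-Y_1(v)\big)^4=L^2\,\E Z^4\le CL^2\cdot L^{-4}(N\eta)^2\le C\eta^2 .
\]
This bound passes to the linear interpolation of $Y_1$, which is then tight by Kolmogorov's criterion. \qed

\section{Sharpness of the exponents: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Realize the processes for all $L$ on one probability space. The maps $f\mapsto\sqrt L(X_N(f)-\E X_N(f))$ are linear and continuous from the Banach space $C^s$ to the space of random variables with convergence in probability. The bounded sets of the latter space are the tight families. Suppose that tightness holds for each $f\in C^s$. Then by the Banach--Steinhaus theorem \cite[Theorems 2.4 and 2.6]{Ru},
\begin{equation}\label{eq:BS}
\big\{\sqrt L\,(X_N(f)-\E X_N(f)):\ L\text{ large},\ \|f\|_{C^s}\le1\big\}\quad\text{is a tight family.}
\end{equation}
We contradict \eqref{eq:BS} in both cases.

\subsection{Exponents below one}

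The smooth functions $k^{-s}\sin(ku)$ are bounded in $C^s$. By Theorem \ref{thm:clt}, their limits are Gaussian with variances of order $k^{2-2s}$. These are unbounded in $k$, which contradicts \eqref{eq:BS}.

\subsection{Oscillations at the particle spacing}

Let $\beta>4$, $\alpha=1$ and $M=N=L$. Put $\mu=\sum_i(g_i/G)\delta_{x_i}$ and $m_l=\int u^l\,d\mu$. We use the following special case of \cite[Theorem 2 and its proof]{KN}. The image of $\mu$ under $u\mapsto4u-2$ is the spectral measure, at the first basis vector, of the $N\times N$ Jacobi matrix with diagonal entries $\mathsf b_j$ and off-diagonal entries $\mathsf a_j$ given by
\[
\mathsf b_{j+1}=(1-c_{2j-1})c_{2j}-(1+c_{2j-1})c_{2j-2},\qquad
\mathsf a_{j+1}^2=(1-c_{2j-1})(1-c_{2j}^2)(1+c_{2j+1}).
\]
Here $c_{-1}=-1$, and $c_0,\dots,c_{2N-2}$ are independent. The density of $c_j$ on $(-1,1)$ is proportional to $(1-c)^{p_j-1}(1+c)^{q_j-1}$, where $p_j+q_j=\theta(2N-j)$, and $p_j-q_j$ is $0$ for even $j$ and $\theta$ for odd $j$.

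Let $k=2N-2$. The last variable $c_k$ enters only through $\mathsf b_N$. The first moment that involves $\mathsf b_N$ has order $k+1$, and it does so through the single term $\mathsf a_1^2\cdots\mathsf a_{N-1}^2\mathsf b_N$. Hence $m_1,\dots,m_k$ do not depend on $c_k$, and
\[
m_{k+1}=2\cdot4^{-k-1}\,\Pi\,c_k+(\text{a function of }c_0,\dots,c_{k-1}),\qquad\Pi=\prod_{j=0}^{k-1}(1-c_j^2).
\]
Expanding \eqref{eq:T} at infinity gives
\[
\sum_{l\ge1}\frac{X_N(u^l)}l\,z^{-l}=\log\Big(1+\sum_{l\ge1}\frac{m_{l+1}}{m_1}z^{-l}\Big).
\]
So $X_N(u^l)$ equals $l\,m_{l+1}/m_1$ plus a function of $m_1,\dots,m_l$.

Take $f_N(u)=u(1-u)\mathsf T_{k-2}(2u-1)$, where $\mathsf T_l$ is the Chebyshev polynomial. It has degree $k$ and leading coefficient $-4^k/32$. Therefore
\begin{equation}\label{eq:affine}
X_N(f_N)=-\frac{k\,\Pi}{64\,m_1}\,c_k+(\text{a function of }c_0,\dots,c_{k-1}).
\end{equation}
On $[-1,1]$ we have $|\mathsf T_l|\le1$, $|\mathsf T_l'(v)|\le\min(l^2,l/\sqrt{1-v^2})$ and $(1-v^2)\mathsf T_l''=v\mathsf T_l'-l^2\mathsf T_l$. These give $\|f_N^{(j)}\|_\infty\le CN^j$ for $j=0,1,2$. By interpolation, $\|f_N\|_{C^s}\le CN^s$ for $0\le s\le2$.

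It remains to estimate $\Pi$. Write $r_j=p_j+q_j$, and let $\psi$ be the digamma function. The mean and the variance of $-\log(1-c_j^2)$ are
\[
2\psi(r_j)-\psi(p_j)-\psi(q_j)-\log4=r_j^{-1}+O(r_j^{-2}),\qquad
\psi'(p_j)+\psi'(q_j)-4\psi'(r_j)=O(r_j^{-2}).
\]
Summing over $j$ shows that $\log\Pi+\frac2\beta\log N$ is bounded in $L^2$.

Since $m_1\le1$, the coefficient of $c_k$ in $\sqrt N\,X_N(N^{-s}f_N)$ has absolute value at least of order $N^{3/2-2/\beta-s}$, in probability. This tends to infinity. The variable $c_k$ is independent of $c_0,\dots,c_{k-1}$, and its law is atomless and does not depend on $N$. By \eqref{eq:affine}, the probability that $\sqrt N\,X_N(N^{-s}f_N)$ falls in an interval of given length tends to $0$, uniformly in the position of the interval. This contradicts \eqref{eq:BS}. \qed

\begin{rem}\label{rem:one}
The proof gives $\Var X_N(f_N)\ge cN^{2-4/\beta}$, and hence the same lower bound for one of $S_N(f_N)$, $S_{N-1}(f_N)$. So for a single Jacobi ensemble with $\beta>4$, a uniform variance bound in terms of the $C^s[0,1]$ norm is impossible when $s<1-2/\beta$.
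\end{rem}

\appendix
\section{A resampling inequality for $\beta\le2$}\label{sec:app}

The following is a continuous version of the spectral gap bound for down-up walks of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}; see also \cite{BH} for the log-concavity behind it. The argument is that of Oppenheim \cite{Op} and Kaufman--Oppenheim \cite{KO}. We include it because those papers work on finite sets.

\begin{theorem}\label{thm:app}
Let $0<\beta\le2$, and let $\nu$ be a nonzero finite atomless measure on $[0,1]$. Let $(x_1,\dots,x_n)$ have density proportional to $\prod_{i<j}|x_i-x_j|^\beta$ with respect to $\nu^{\otimes n}$. Then for every bounded symmetric $F$ and every bounded $F_*$,
\[
\Var F\le n\,\E\big(F(x_1,\dots,x_n)-F_*(x_1,\dots,x_{n-1})\big)^2 .
\]
\end{theorem}

\begin{proof}
Given some of the particles, the others form an ensemble of the same type with a different $\nu$. We first prove, by induction on $n\ge2$ and for all $\nu$, that
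\begin{equation}\label{eq:neg}
\Cov\big(\phi(x_1),\phi(x_2)\big)\le0\qquad\text{for all bounded }\phi .
\end{equation}

Let $n=2$, and put $\mathcal B(\phi,\psi)=\iint|u-v|^\beta\phi(u)\psi(v)\,\nu(du)\nu(dv)$. If $\int\phi_0\,d\nu=0$, then $\mathcal B(\phi_0,\phi_0)\le0$. For $\beta=2$ this follows by expanding the square. For $\beta<2$ it follows from the formula $|u|^\beta=c\int_0^\infty(1-\cos su)s^{-1-\beta}ds$ with $c>0$. Now suppose $\E\phi(x_1)=0$, that is, $\mathcal B(\phi,1)=0$. Choose a constant $a$ such that $\phi_0=\phi-a$ has $\nu$--integral zero. Then $\mathcal B(\phi,\phi)=\mathcal B(\phi_0,\phi_0)-a^2\mathcal B(1,1)\le0$.

Let $n\ge3$, and define $P\phi(x_1)=\E[\phi(x_2)\mid x_1]$. This is a self-adjoint contraction on $L^2$ of the law of $x_1$. Conditioning on $x_3$ and using the induction hypothesis gives
\[
\langle\phi,P\phi\rangle=\E[\phi(x_1)\phi(x_2)]\le\E\big[(P\phi(x_3))^2\big]=\langle\phi,P^2\phi\rangle .
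\]
So $P$ has no spectrum in $(0,1)$. If $P\phi=\phi$, then $\phi(x_1)=\phi(x_2)$ almost surely. The density of $(x_1,x_2)$ is positive $\nu^{\otimes2}$--almost everywhere, so such a $\phi$ is constant. Hence $P\le0$ on functions of mean zero, which is \eqref{eq:neg}.

Now let $F_k=\E[F\mid x_1,\dots,x_k]$ and $d_k=\E(F_k-F_{k-1})^2$. Fix $1\le k<n$ and condition on $x_1,\dots,x_{k-1}$. The function $H=F_{k+1}-F_{k-1}$ is centered and symmetric in $(x_k,x_{k+1})$. Put $\phi(x_k)=\E[H\mid x_k]=F_k-F_{k-1}$. By Cauchy--Schwarz and \eqref{eq:neg}, under this conditioning
\[
2\,\E\phi(x_k)^2=\E\big[H\,(\phi(x_k)+\phi(x_{k+1}))\big]\le(\E H^2)^{1/2}\big(2\,\E\phi(x_k)^2\big)^{1/2}.
\]
Thus $2\,\E\phi(x_k)^2\le\E H^2$. Removing the conditioning gives $2d_k\le d_k+d_{k+1}$. So the $d_k$ are nondecreasing, and $\Var F=\sum_kd_k\le nd_n\le n\,\E(F-F_*)^2$.
\end{proof}

\end{document}
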